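\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem*{mthm*}{Main Theorem}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{question}[lem]{Question}
\newtheorem{para}[lem]{}

\newcommand{\id}{\operatorname{id}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
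\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\xra}{\xrightarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{lem}

\begin{document}

\title{Nilpotence of the obstruction to na\"{\i}ve lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A\to B$ be an extension of commutative DG algebras, let $N$ be a DG $B$-module that is perfect over $A$, and let $\omega_N$ be the obstruction to na\"{\i}ve liftability of $N$. Nasseh, Ono, and Yoshino showed that $\omega_N$ is nilpotent only if it is zero, provided that $B$ is perfect over $A$ and $\Ext^{i}_B(N,B)=0$ for $i>0$. We assume only that $B$ is of finite type over $A$. When $\HH_0(B)$ is local, we prove, with no condition on Ext, that $\omega_N$ is nilpotent exactly when $N$ is compact over $B$. For arbitrary $\HH_0(B)$ the same holds if $\Ext^i_B(N,B)$ or $\Ext^i_B(N,N)$ vanishes for all $i>g$, and then nilpotence forces $\omega_N^{\lfloor g/2\rfloor+1}=0$. This exponent is optimal for every $g$, and examples show that the remaining finiteness hypotheses cannot be omitted.
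\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Na\"{\i}ve lifting of differential graded (DG) modules was introduced by Nasseh, Ono, and Yoshino~\cite{NOY,NOY1}. It extends the lifting theory of Auslander, Ding, and Solberg~\cite{ADS}, and it was designed as an approach to the commutative form of the \emph{Auslander-Reiten Conjecture}.

\begin{conj}[\cite{AR,ADS}]\label{conj:AR}
Let $R$ be a commutative noetherian local ring and $M$ a finitely generated $R$-module. If $\Ext^i_R(M,M\oplus R)=0$ for every $i\geq 1$, then $M$ is free.
\end{conj}

A counterexample to the version for Artin algebras has recently been given in~\cite{OAI}. Our results do not depend on the status of either version. They concern the obstruction class to which this approach leads.

\begin{para}
Write $R=Q/I$ and let $B$ be a Tate resolution~\cite{Tate} of $R$ over $A=Q$, so that $R$-modules can be replaced by semifree DG $B$-modules. More generally, let $A\to B$ be any extension as in~\ref{setting}, with diagonal ideal $J$. A semifree DG $B$-module $N$ is \emph{na\"{\i}vely liftable} to $A$ if the multiplication map $N\otimes_AB\to N$ splits. The obstruction to such a splitting is an element $\omega_N$ of degree one in the graded ring
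$$
\Gamma_N=\bigoplus_{i\geq 0}\Gamma_N^i,\qquad \Gamma_N^i=\Hom_{\K(B)}\bigl(N,N\otimes_B(\shift J)^{\otimes_Bi}\bigr);
$$
see~\cite{NOY3,NOY4}, and see~\cite{NOY5} for a description by connections. In the form given in~\cite[6.7]{NOY4}, Question~4.10 of~\cite{NOY2} asks whether $\omega_N$ must vanish if it is nilpotent.
\end{para}

The main result of~\cite{NOY4} answers this question under three hypotheses.

\begin{thm}[{\cite[Theorem 6.3]{NOY4}}]\label{thm:NOY}
Let $N$ be a non-negatively graded semifree DG $B$-module. Suppose that $B$ is perfect over $A$, that $N$ is perfect over $A$, and that $\Ext^i_B(N,B)=0$ for all $i\geq 1$. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $N$ is na\"{\i}vely liftable to $A$;
\item $\omega_N=0$;
\item $\omega_N$ is nilpotent;
\item $\Gamma_N=\End_{\K(B)}(N)$;
\item $\Gamma_N$ is a finitely generated right $\End_{\K(B)}(N)$-module;
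\item $\Gamma_N^i=0$ for all $i\geq 1$;
\item $\Gamma_N^i=0$ for some $i\geq 1$;
\item $\Gamma_N^1=0$;
\item $N$ is a direct summand of some $B^{\oplus n}$ in $\D(B)$.
\end{enumerate}
\end{thm}

We determine what nilpotence of $\omega_N$ means when $B$ is not perfect and Ext does not vanish. A DG module is \emph{compact} if it is a direct summand of a perfect one in the derived category. It is \emph{of finite type} if it has a bounded below semifree resolution with finitely many basis elements in each degree. Thus $B$ is of finite type over $A$ if it is perfect over $A$, and also if it is a polynomial or free extension with finitely many variables in each positive degree. In particular, every surjection of noetherian rings has a Tate resolution of finite type.

\begin{mthm*}
Assume that $B$ is of finite type over $A$. Let $N$ be a non-negatively graded semifree DG $B$-module that is compact over $A$, and consider the conditions:
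\begin{enumerate}[\rm(1)]
\item $\omega_N$ is nilpotent;
\item $\Gamma^i_N=0$ for some $i\geq 1$;
\item $N$ is compact over $B$.
\end{enumerate}

{\rm(a)} If $\HH_0(B)$ is local, or if $B$ is compact over $A$, then {\rm(1)--(3)} are equivalent.

{\rm(b)} Let $g\geq 0$. If $\Ext^i_B(N,B)=0$ for all $i>g$, or if $\Ext^i_B(N,N)=0$ for all $i>g$, then {\rm(1)--(3)} are equivalent to one another and to each of the following:
\begin{enumerate}[\rm(1)]
\setcounter{enumi}{3}
\item $\omega_N^{\lfloor g/2\rfloor+1}=0$;
\item $\Gamma^i_N=0$ for all $i>g/2$.
\end{enumerate}
\end{mthm*}

The cases $g=0,1$ show that Theorem~\ref{thm:NOY} holds for every $B$ of finite type. They also show that (i)--(viii) are equivalent as soon as one of $\Ext^i_B(N,B)$ and $\Ext^i_B(N,N)$ vanishes for all $i\geq 2$; see Corollary~\ref{cor:nine}. For a surjection $Q\to R$ of local rings and a finitely generated $R$-module $M$ with $\pd_QM<\infty$, a single power of the obstruction, with exponent $\lfloor (\depth R)/2\rfloor+1$, decides whether $\pd_RM$ is finite; see Corollary~\ref{cor:rings}.

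The exponent in (4) is optimal for every $g$, even for modules of finite length over quadric hypersurfaces. The theorem fails if the finiteness condition on $B$ or the one on $N$ is omitted, and (1) does not imply (3) without an assumption such as those in (a) and (b).

\begin{para}
When $B$ is compact over $A$, the equivalence of (1) and (3) is formal. It follows from the standard description of skeleta by ghost maps; see Christensen~\cite{Chr} and Lemma~\ref{lem:ghost}. It is also parallel to the work of Chen and Wang~\cite{CW}, who use noncommutative differential forms over a semisimple subring to compute singularity categories. For general $B$, the formal argument only shows that $N$ is built in finitely many steps from DG modules which need not be compact. Compactness can be deduced from information of this kind when the homology of the algebra is noetherian, as in~\cite[\S3]{MX}, but that is not assumed here. In fact, the implication is false for noncommutative $B$; see~\ref{noncomm}. The core of this paper is Theorem~\ref{thm:field}, which proves it over a field by exploiting the shuffle product on the bar construction. It is independent of the characteristic, and it relies on the structure theory of Hopf algebras due to Milnor and Moore~\cite{MM}.
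\end{para}

The paper is arranged as follows.\vspace{6pt}

Section~\ref{sec:background} fixes the setting and translates $\omega_N^n=0$ into a statement about ghost maps. In Section~\ref{sec:bar} we prove a lifting theorem for cycles of large degree in a bar construction. It is applied in Section~\ref{sec:field} to the case where $A$ is a field.\vspace{6pt}

Section~\ref{sec:fibers} passes from the fibers of a DG module to the DG module itself. The Main Theorem and its corollaries are proved in Section~\ref{sec:main}. Appendix~\ref{sec:examples} contains the examples showing that the exponent and the hypotheses are sharp.

\section{Background and setting}\label{sec:background}

In this section we set up the notation and record two elementary lemmas. We use standard DG homological algebra as in~\cite{Avr,FHT}. The numbering of results from~\cite{NOY4} follows the arXiv version.

\begin{para}\label{setting}
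DG algebras are non-negatively graded and strongly commutative: they are graded-commutative, and elements of odd degree square to zero. The only exceptions are the dual Hopf algebras in Section~\ref{sec:bar} and the example in~\ref{noncomm}. DG modules are right DG modules, and $\K(-)$ and $\D(-)$ denote the homotopy and derived categories.

As in~\cite[2.6]{NOY4}, we fix an inclusion $A\to B$ of DG algebras such that $B$ and $\overline B=B/A$ are semifree over $A$ and $\overline B_i=0$ for $i\leq 0$. Set $\Lambda=\HH_0(B)$ and $B^e=B\otimes_AB$. Since $B_0=A_0$, multiplication induces an isomorphism $\HH_0(B^e)\cong\Lambda$.

Let $J$ be the kernel of $B^e\to B$ and put $T^i=(\shift J)^{\otimes_Bi}$. Then $T^i$ is zero in degrees less than $2i$. The two obvious sections of $B^e\to B$ give isomorphisms
\begin{equation}\label{eq:T}
T^i\cong(\shift\overline B)^{\otimes_Ai}\otimes_AB\qquad\text{and}\qquad T^i\cong B\otimes_A(\shift\overline B)^{\otimes_Ai}
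\end{equation}
of right and of left DG $B$-modules, respectively.
\end{para}

\begin{para}\label{omega}
For a semifree DG $B$-module $N$, the exact sequence
$$
0\to N\otimes_BJ\to N\otimes_AB\xra{\pi_N}N\to 0
$$
splits as a sequence of graded $B$-modules. Its connecting morphism in $\K(B)$ is $\omega_N\colon N\to N\otimes_BT^1$. Hence $N$ is na\"{\i}vely liftable if and only if $\omega_N=0$. The ring $\Gamma_N$ is the one denoted $\Gamma_{N\otimes_BT}$ in~\cite[Proposition 5.2]{NOY4}. The power $\omega_N^n\in\Gamma^n_N$ is the composition of the morphisms
$$
\omega_N\otimes_BT^i\colon N\otimes_BT^i\to N\otimes_BT^{i+1}\qquad(0\leq i<n).
$$
Since $N$ is semifree, $\Gamma_N^n$ can be computed in $\D(B)$.
\end{para}

\begin{para}
A DG $B$-module is \emph{extended} if it is isomorphic in $\D(B)$ to $L\lotimes_AB$ for a DG $A$-module $L$. Let $\E_n(B/A)$ be the class of direct summands in $\D(B)$ of objects that are iterated extensions of $n$ extended DG modules. A morphism in $\D(B)$ is a \emph{ghost} if it is zero in $\D(A)$.

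If $A$ is a field, then the extended DG modules are the direct sums of shifts of $B$, and the ghosts are the morphisms that vanish on homology.
\end{para}

The next lemma is an instance of the formalism of~\cite[\S3]{Chr}.

\begin{lem}\label{lem:ghost}
For a semifree DG $B$-module $N$ and $n\geq 1$ the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\omega_N^n=0$;
\item $N\in\E_n(B/A)$;
\item every composition of $n$ ghosts with source $N$ is zero.
\end{enumerate}
If these hold and both $B$ and $N$ are compact over $A$, then $N$ is compact over $B$.
\end{lem}

\begin{proof}
(i)$\implies$(ii): The fiber of $\omega_N\otimes_BT^i$ is $N\otimes_AT^i$. By~\eqref{eq:T} it is extended from $N\otimes_A(\shift\overline B)^{\otimes_Ai}$. By the octahedral axiom, the fiber of $\omega_N^n$ is an iterated extension of these $n$ DG modules, and $N$ is a direct summand of it if $\omega_N^n=0$. This also proves the last assertion.

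(ii)$\implies$(iii): By adjunction, a morphism from an extended DG module becomes zero when it is followed by a ghost. The claim follows by induction on $n$.

(iii)$\implies$(i): The map $x\mapsto x\otimes1$ splits $\pi_N$ over $A$, so $\omega_N$ is null-homotopic over $A$. By~\eqref{eq:T}, the same is true of $\omega_N\otimes_BT^i\cong\omega_N\otimes_A(\shift\overline B)^{\otimes_Ai}$.
\end{proof}

\begin{lem}\label{lem:finite}
Assume that $B$ is of finite type over $A$. Let $N$ be a DG $B$-module that is a direct summand in $\D(A)$ of a DG $A$-module of finite type. Then $N$ has a semifree resolution over $B$ with finitely many basis elements in each degree and none in degrees less than $\inf\HH(N)$.
\end{lem}

In particular, taking $A=B$, finite type passes to direct summands.

\begin{proof}
The direct summands of DG $A$-modules of finite type form a triangulated subcategory $\mathcal F$ of $\D(A)$. Let $L\in\mathcal F$ satisfy $\HH_i(L)=0$ for $i<j$. On $\HH_0(A)$-modules $W$, the functor
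$$
\Hom_{\HH_0(A)}(\HH_j(L),W)\cong\Hom_{\D(A)}(L,\shift^jW)
$$
commutes with filtered colimits. Hence $\HH_j(L)$ is finitely generated.

Now construct a resolution of $N$ degree by degree, at each step killing the lowest homology of the cone of the map built so far. Inductively this cone lies in $\mathcal F$, because $N$ and $B$ do. So finitely many basis elements suffice at each step.
\end{proof}

\section{Cycles in the bar construction}\label{sec:bar}

The goal of this section is Theorem~\ref{thm:lift}, which lifts cycles of large degree with a bound on word length that is independent of the cycle. Its proof occupies the whole section. Unadorned tensor products are over a field $k$, and $(-)^\vee$ is the graded $k$-dual.

\begin{para}\label{bar}
Let $F$ be a DG $k$-algebra with $F_0=k$, $\partial(F_1)=0$, and $\dim_kF_i<\infty$ for all $i$. Put $\m=F_{\geq 1}$. Let
$$
C=\bigoplus_{a\geq 0}(\shift\m)^{\otimes a}
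$$
be the normalized bar construction; see~\cite[Chapter X]{ML}. Its product is the shuffle product, its coproduct $\Delta$ cuts a word in two, and its counit is denoted by $\varepsilon$. With these, $C$ is a connected commutative DG Hopf algebra that is finite dimensional in each degree. The words of length at most $q$ span a DG subcoalgebra $C^{\leq q}$, and both the product and the coproduct respect this filtration.

For a DG $F$-module $Y$, let $C(Y)=Y\otimes C$ be the bar construction with coefficients in $Y$. Its differential is that of the tensor product plus the map
$$
y\otimes[b_1|\cdots|b_a]\mapsto\pm\, yb_1\otimes[b_2|\cdots|b_a],
$$
and its homology is $\Tor^F(Y,k)$. For a DG subcoalgebra $D\subseteq C$, the subspace $D(Y)=Y\otimes D$ is a subcomplex and a right DG $D$-comodule. The functor $D(-)$ is exact and $D(k)=D$.

If $F'$ is a non-zero quotient DG algebra of $F$, then $C(F')$ is a DG algebra, filtered by the $C^{\leq q}(F')$, and $C(F')\to C$ is a homomorphism of DG algebras.
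\end{para}

\begin{para}
We call an integer $p\geq 0$ \emph{tame} if there is $r\geq p$ such that the map $\HH_i(C^{\leq p})\to\HH_i(C^{\leq r})$ is zero for all $i\gg0$. Clearly $0$ is tame.
\end{para}

\begin{thm}\label{thm:lift}
Let $p\geq 1$ and assume that $p-1$ is tame. Let $F'$ be a non-zero finite dimensional quotient DG algebra of $F$. Then there is $q\geq p$ such that every cycle of sufficiently large degree in $C^{\leq p}$ is the image of a cycle in $C^{\leq q}(F')$.
\end{thm}

We first replace $C$ by a smaller Hopf algebra whose cohomology is coherent.

\begin{para}\label{S}
Let $S\subseteq C$ be the subalgebra generated by $C^{\leq p}$. It is a DG Hopf subalgebra, filtered by the DG subcoalgebras $S^{\leq q}=S\cap C^{\leq q}$. Write $\Hom^S$ for the complex of homomorphisms of right $S$-comodules, and set
$$
\M(Y)=\HH\bigl(\Hom^S(S(Y),S)\bigr),\qquad E=\M(k).
$$
Composition makes $E$ a graded algebra and $\M(Y)$ a graded left $E$-module. The assignment $f\mapsto\varepsilon f$ identifies $\Hom^S(S(Y),S)$ with $S(Y)^\vee$, the inverse being given by
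\begin{equation}\label{eq:cofree}
f=(\varepsilon f\otimes\id_S)(\id_Y\otimes\Delta).
\end{equation}
Thus $E$ is the dual Hopf algebra $\HH(S)^\vee$ with the opposite multiplication. It is connected and lies in non-positive degrees. Let $E^+$ be its augmentation ideal.

Formula~\eqref{eq:cofree} shows that every comodule map sends $S^{\leq q}(Y)$ into $S^{\leq q}$. It also shows that a comodule map $S\to S$ of negative degree sends $S^{\leq q}$ into $S^{\leq q-1}$.
\end{para}

\begin{lem}\label{lem:coherent}
The algebra $E$ is the union of an ascending chain of noetherian Hopf subalgebras $E^{(t)}$, and it is free over each of them. Consequently, $E$ is graded left coherent.
\end{lem}

\begin{proof}
Let $E^{(t)}$ be the subalgebra generated by the elements of degree at least $-t$. It is a finitely generated Hopf subalgebra. The DG Hopf algebra $U=S^\vee$ is a quotient of $C^\vee$, which is the tensor algebra on the space $(\shift\m)^\vee$ of primitive elements.

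Suppose that $k$ has characteristic $0$. Let $\n\subseteq U$ be the graded Lie subalgebra generated by the image of $(\shift\m)^\vee$. A bracket of more than $p$ generators vanishes on $C^{\leq p}$. Being primitive, it also vanishes on products of elements of positive degree, so it vanishes on $S$. Thus $\n$ is nilpotent. By~\cite[Theorem 5.18]{MM}, $U$ is the enveloping algebra of its primitive elements. Since $\n$ generates $U$, the Poincar\'e-Birkhoff-Witt theorem shows that $\n$ consists of all the primitive elements. In particular, it is a DG Lie algebra. By~\cite[Appendix B, Proposition 2.1]{Qui}, $\HH(U)$ is the enveloping algebra of $\HH(\n)$. A finitely generated subalgebra of the nilpotent Lie algebra $\HH(\n)$ is finite dimensional, so its enveloping algebra is left and right noetherian. Hence $E^{(t)}$ is noetherian.

Suppose that $k$ has characteristic $\ell>0$. In any shuffle algebra over $k$, a non-empty word $w$ satisfies $w^\ell=0$. Indeed, if $w$ has even degree or $\ell=2$, then permuting the $\ell$ factors groups the terms of $w^\ell$ into sets of $\ell!$ equal terms; otherwise $w^2=0$. Let $W$ be a finite dimensional graded quotient space of $\shift\m$. The subalgebra of $U$ generated by $W^\vee$ is dual to the image of $S$ in the shuffle algebra on $W$. This image is generated by finitely many words, so it is finite dimensional. Therefore every finitely generated subalgebra of $U$ is finite dimensional. The same then holds for $\HH(U)$, and $E^{(t)}$ is finite dimensional.

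In both cases $E$ is free over $E^{(t)}$ on either side by~\cite[Theorem 4.4]{MM}. A homomorphism of finitely generated graded free $E$-modules is extended from some $E^{(t)}$. By flatness its kernel is extended too, and hence is finitely generated.
\end{proof}

\begin{para}
An \emph{admissible module} is a $\mathbb Z$-graded vector space $V$ with graded left actions of $E$ and of $\HH(S)$ such that each element of $V$ is killed by a power of $E^+$, and
\begin{equation}\label{eq:compatible}
e(hv)=\sum\pm\,e'(h)\,e''(v)\qquad\text{for } e\in E,\ h\in\HH(S),\ v\in V.
\end{equation}
Here $\sum e'\otimes e''$ is the coproduct of $e$, and the signs follow the Koszul rule.
\end{para}

The following is a variant of the fundamental theorem on Hopf modules; compare~\cite[\S4]{MM}. We include a proof because $V$ need not be bounded.

\begin{lem}\label{lem:injective}
An admissible module $V$ is injective as a graded $E^{(t)}$-module for every $t$. Moreover, $\Hom_E(-,V)$ is exact on finitely presented graded $E$-modules.
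\end{lem}

\begin{proof}
Put $E'=E^{(t)}$. Let $P\subseteq V$ be the subspace killed by $E'\cap E^+$, and choose a graded linear projection $\pi\colon V\to P$. Since $E'$ is finitely generated, each $v\in V$ is killed by all elements of $E'$ of sufficiently negative degree. So $\pi$ induces an $E'$-linear map
$$
\psi\colon V\to P\otimes(E')^\vee\subseteq\Hom_k(E',P),\qquad\psi(v)(e)=\pm\pi(ev).
$$
It is injective on $P$, and every non-zero submodule of $V$ meets $P$. Hence $\psi$ is injective.

For $u\in P$, $h\in\HH_j(S)$, and $e\in E'$, formula~\eqref{eq:compatible} gives $e(hu)=e(h)u$. Thus $\psi(hu)$ vanishes on $E'_i$ for $i<-j$, and on $E'_{-j}$ it is the map $e\mapsto\pm\langle e,h\rangle u$. The map $\HH_j(S)\to(E'_{-j})^\vee$ is surjective. By induction on $j$, every map $E'\to P$ that vanishes in degrees less than $-j$ is in the image of $\psi$. So $V$ is a direct sum of shifts of $(E')^\vee$, and it is injective because $E'$ is noetherian.

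A finitely presented graded $E$-module has the form $E\otimes_{E'}L$ with $E'=E^{(t)}$ for some $t$. By flatness, $\Ext^1_E(E\otimes_{E'}L,V)\cong\Ext^1_{E'}(L,V)=0$.
\end{proof}

\begin{para}\label{Phi}
Fix a sequence of integers $(d_j)_{j\geq 1}$. For a DG $F$-module $Y$ define a graded vector space by
$$
\Phi(Y)_i=\varinjlim_q\left(\prod_j\HH_{d_j+i}(S^{\leq q}(Y))\Big/\bigoplus_j\HH_{d_j+i}(S^{\leq q}(Y))\right).
$$
An element is represented by a sequence of cycles $z_j\in S^{\leq q}(Y)$, with $q$ independent of $j$. It is zero if and only if there is $q'$ such that $z_j$ is a boundary in $S^{\leq q'}(Y)$ for all $j\gg0$. Define $\Psi(Y)$ in the same way with $C$ in place of $S$, and let $\rho\colon\Phi\to\Psi$ be the natural map. Both functors take short exact sequences to long exact sequences.

By~\ref{S}, comodule maps and homotopies between them preserve the filtration. So each $f\in\M(Y)$ induces a map $\Phi(Y)\to\Phi(k)$. In particular, $E$ acts on $\Phi(k)$, and $(E^+)^{q+1}$ kills the elements represented in $S^{\leq q}$. Multiplying all terms of a sequence by one cycle of $S$ defines actions of $\HH(S)$ on $\Phi(k)$ and $\Psi(k)$, and $\rho$ is $\HH(S)$-linear.

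An element $e\in E$ acts on $\HH(S^{\leq q})$ by pairing with the first factor of the coaction $\HH(S^{\leq q})\to\HH(S)\otimes\HH(S^{\leq q})$. Since $\Delta$ is multiplicative, \eqref{eq:compatible} holds. Therefore $\Phi(k)$ is an admissible module.
\end{para}

\begin{lem}\label{lem:evaluation}
For every finite dimensional DG $F$-module $Y$, the $E$-module $\M(Y)$ is finitely presented, and the evaluation map
$$
\theta_Y\colon\Phi(Y)\to\Hom_E(\M(Y),\Phi(k)),\qquad\theta_Y(z)(f)=(-1)^{|f||z|}f(z),
$$
is bijective.
\end{lem}

\begin{proof}
Both assertions are clear for shifts of $k$. Refining the filtration by the $Y\m^a$, we see that $Y$ has a finite filtration by DG submodules whose quotients are shifts of $k$. So consider an exact sequence $0\to Y'\to Y\to Y''\to0$ such that the assertions hold for $Y'$ and $Y''$.

A $k$-linear splitting of this sequence splits $0\to S(Y')\to S(Y)\to S(Y'')\to0$ as a sequence of filtered graded comodules. It yields a comodule chain map $S(Y'')\to S(Y')$ of degree $-1$. This one map induces the connecting homomorphisms in the long exact sequences of both $\M$ and $\Phi$. By Lemma~\ref{lem:coherent}, the first sequence shows that $\M(Y)$ is finitely presented. By Lemma~\ref{lem:injective}, it remains exact after applying $\Hom_E(-,\Phi(k))$. The five lemma now shows that $\theta_Y$ is bijective.
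\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:lift}.}
Suppose that the assertion fails. For each $j\geq 1$ choose a cycle $\sigma_j\in C^{\leq p}$ of degree $d_j\geq j$ that is not the image of a cycle in $C^{\leq p+j}(F')$. Use these degrees in~\ref{Phi}, and let $\sigma\in\Phi(k)_0$ be the class of $(\sigma_j)$.

Let $\m'$ be the kernel of $F'\to k$, and let
$$
\gamma\colon C\to C(\m'),\qquad\gamma(z)=\partial(1\otimes z)-1\otimes\partial z,
$$
be the connecting map. It restricts to a comodule map $S\to S(\m')$. By Lemma~\ref{lem:evaluation} we can choose finitely many homogeneous generators $f_1,\dots,f_s$ of $\M(\m')$. Since $\gamma(1)=0$, the elements $f_a\gamma$ lie in $E^+$. Choose $E'=E^{(t)}$ containing all of them.

Let $W\subseteq\Phi(k)$ be the $\HH(S)$-submodule generated by $E^+\sigma$. The homogeneous elements of $E^+\sigma$ are represented by sequences of cycles in $C^{\leq p-1}$ whose degrees tend to infinity. As $p-1$ is tame, $\rho(E^+\sigma)=0$. Hence $\rho(W)=0$.

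By~\eqref{eq:compatible}, $W$ is stable under $E$, so it is admissible. Lemma~\ref{lem:injective} gives a decomposition $\Phi(k)=W\oplus W'$ of graded $E'$-modules. Let $\sigma'$ be the component of $\sigma$ in $W'$. Then $\rho(\sigma')=\rho(\sigma)$, and $(f_a\gamma)\sigma'\in W\cap W'=0$ for every $a$. Thus $\theta_{\m'}(\gamma\sigma')=0$, and $\gamma\sigma'=0$ by Lemma~\ref{lem:evaluation}. It follows that
$$
\gamma\rho(\sigma)=\gamma\rho(\sigma')=\rho(\gamma\sigma')=0\quad\text{in }\Psi(\m').
$$
So there is $q\geq p$ such that, for all $j\gg0$, we have $\partial(1\otimes\sigma_j)=\partial u_j$ with $u_j\in C^{\leq q}(\m')$. Then $1\otimes\sigma_j-u_j$ is a cycle in $C^{\leq q}(F')$ that maps to $\sigma_j$. For large $j$ this contradicts the choice of $\sigma_j$.
\qed

\section{DG modules over a field}\label{sec:field}

In this section we prove the following result, which will be applied to the fibers of $A\to B$. The homology of $F$ need be neither bounded nor noetherian.

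\begin{thm}\label{thm:field}
Let $k$ be a field and $F$ a DG $k$-algebra with $F_0=k$, $\partial(F_1)=0$, and $\dim_k\HH_i(F)<\infty$ for all $i$. If $X\in\E_n(F/k)$ for some $n\geq 1$ and $\HH(X)$ is bounded, then $\Tor^F(X,k)$ is bounded.
\end{thm}

\begin{para}\label{noncomm}
Commutativity is essential here. Let $F$ be the tensor algebra, with zero differential, on a space $W$ having one basis element in each positive degree. The exact sequence $0\to W\otimes F\to F\to k\to0$ builds $k$ from two free modules. However, $\Tor^F(k,k)=k\oplus\shift W$ is unbounded.
\end{para}

The proof of Theorem~\ref{thm:field} follows the next lemma.

\begin{lem}\label{lem:short}
Let $F$ be as in~\ref{bar}, let $X\in\E_n(F/k)$, and let $q\geq n-1$. Then every cycle in $C^{\leq q}(X)$ is homologous in $C^{\leq 2q+1}(X)$ to a cycle in $C^{\leq n-1}(X)$.
\end{lem}

\begin{proof}
Let $G=X\otimes C\otimes F$ be the bar resolution of $X$, and put $G^a=X\otimes C^{\leq a}\otimes F$, with $G^{-1}=0$. Each $G^a/G^{a-1}$ is extended from a complex of vector spaces. So $G^a$ is semifree and lies in $\E_{a+1}(F/k)$. Also, $G^a\otimes_Fk=C^{\leq a}(X)$.

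The usual $k$-linear contraction of the bar resolution is a homotopy from $\id_G$ to a map with image in $G^0$, and it sends $G^{a-1}$ into $G^a$. Hence $G/G^{a-1}\to G/G^a$ is a ghost for all $a\geq 0$. By Lemma~\ref{lem:ghost}, the morphism $G\to G/G^{n-1}$ is zero in $\D(F)$. Thus $G^{n-1}\to G$ has a right inverse $s$ in $\D(F)$.

Let $\alpha$ be the composition $G^q\to G\xra{s}G^{n-1}\to G^q$. Then $\id-\alpha$ becomes zero after composing with $G^q\to G$, so it factors through $\shift^{-1}(G/G^q)\to G^q$. Its composition with $G^q\to G^{2q+1}$ therefore factors through
$$
\shift^{-1}(G/G^q)\to\shift^{-1}(G/G^{2q+1}).
$$
This is a composition of $q+1$ ghosts, so it kills every morphism from $G^q$, by Lemma~\ref{lem:ghost}. Hence the inclusion $G^q\to G^{2q+1}$ factors in $\D(F)$ through the inclusion $G^{n-1}\to G^{2q+1}$. Now apply $\HH(-\lotimes_Fk)$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:field}.}
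\emph{Step 1: reductions.} Since $\HH(F)$ is finite dimensional in each degree, adjoining polynomial and exterior variables to $k$ gives a quasiisomorphism $\widetilde F\to F$, where $\widetilde F$ has finitely many variables in each positive degree. Restriction of scalars preserves the hypotheses and the conclusion. So we may assume that $F$ is as in~\ref{bar}.

We may also assume that $\HH(X)\neq0$. After shifting, resolving, and truncating $X$, we have $\HH_0(X)\neq0$ and $X_i=0$ for $i<0$ and for $i>s$. Then $X$ is a DG module over the finite dimensional DG algebra $F'=F/(F_{\geq s+2}+\partial F_{s+2})$. Choose $x\in X_0$ and a linear form on $X_0$ that kills the boundaries and has value $1$ on $x$. These give homomorphisms of DG $F$-modules
\begin{equation}\label{eq:factor}
F'\to X\to k
\end{equation}
whose composition is the augmentation.

\emph{Step 2: every $p\geq 0$ is tame.} Otherwise, let $p\geq 1$ be the least integer that is not tame, and take $q$ as in Theorem~\ref{thm:lift}. Let $\sigma_1,\dots,\sigma_n\in C^{\leq p}$ be cycles of sufficiently large degrees. They lift to cycles in $C^{\leq q}(F')$, so their product lifts to a cycle in $C^{\leq nq}(F')$. By~\eqref{eq:factor} it lifts to a cycle in $C^{\leq nq}(X)$. Lemma~\ref{lem:short} then gives
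\begin{equation}\label{eq:product}
\sigma_1\cdots\sigma_n\in\operatorname{Z}(C^{\leq n-1})+\partial C^{\leq 2nq+1},
\end{equation}
where $\operatorname{Z}$ denotes cycles.

Consider the spectral sequence of $C$ filtered by word length. By the K\"unneth formula, each page $\mathsf E^r=\bigoplus_{a\geq 0}\mathsf E^r_a$ is a Hopf algebra, graded by the filtration index $a$ and by total degree, with $\mathsf E^r_0=k$. For $a<r$ we have
$$
\mathsf E^r_a=\frac{\operatorname{Z}(C^{\leq a})}{\operatorname{Z}(C^{\leq a-1})+(C^{\leq a}\cap\partial C^{\leq a+r-1})}.
$$
Choose $r>2nq+1$ so large that $\HH_i(C^{\leq p-1})\to\HH_i(C^{\leq r-1})$ is zero for $i\gg0$. Then $\mathsf E^r_a$ is bounded in total degree for $a<p$. On the other hand, $\mathsf E^r_p$ is unbounded, for otherwise $p$ would be tame.

The reduced coproduct maps $\mathsf E^r_p$ into $\bigoplus_{0<a<p}\mathsf E^r_a\otimes\mathsf E^r_{p-a}$, which is bounded. So all elements of large degree in $\mathsf E^r_p$ are primitive. We can therefore choose $\sigma_1,\dots,\sigma_n$ above so that their classes $x_1,\dots,x_n\in\mathsf E^r_p$ are non-zero, primitive, and of distinct degrees. The iterated reduced coproduct of $x_1\cdots x_n$ in $(\mathsf E^r)^{\otimes n}$ is
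$$
\sum_{\tau\in\mathfrak S_n}\pm\,x_{\tau(1)}\otimes\cdots\otimes x_{\tau(n)}\neq0.
$$
But $n-1<np$, so~\eqref{eq:product} shows that $x_1\cdots x_n=0$ in $\mathsf E^r_{np}$. This is a contradiction.

\emph{Step 3: conclusion.} Consider the DG $F$-modules $Y$ with the following property: for each $q$ there is $r\geq q$ such that $\HH_i(C^{\leq q}(Y))\to\HH_i(C^{\leq r}(Y))$ is zero for $i\gg0$. By Step~2, every bounded $Y$ with $Y\m=0$ has this property. The property is preserved by extensions: enlarge $q$ once to kill a class in the quotient, so that it comes from the submodule, and once more to kill it there. The finite filtration $X\supseteq X\m\supseteq X\m^2\supseteq\cdots$ shows that $X$ has the property. Thus
$$
\HH_i(C^{\leq n-1}(X))\to\HH_i(C(X))=\Tor^F_i(X,k)
$$
is zero for $i\gg0$. By Lemma~\ref{lem:short} this map is surjective.
\qed

\section{Fibers and vanishing of Ext}\label{sec:fibers}

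Theorem~\ref{thm:field} will give a bound at each prime ideal of $\Lambda=\HH_0(B)$, but these bounds need not be uniform; see Example~\ref{ex:nonlocal}. In this section we show that vanishing of Ext makes them uniform, with no noetherian assumption.

For a DG $B$-module $N$ and $\p\in\Spec\Lambda$ with residue field $k(\p)$, set
$$
N(\p)=N\lotimes_Bk(\p),\qquad Z_i(N)=\{\p\in\Spec\Lambda\mid\HH_i(N(\p))\neq0\}.
$$

\begin{thm}\label{thm:uniform}
Let $N$ and $L$ be DG $B$-modules of finite type, and let $c,g$ be integers. Assume that:
\begin{enumerate}[\rm(i)]
\item $\HH(N(\p))$ is bounded for each $\p$;
\item $\inf\HH(L(\p))\leq c$ whenever $\HH(N(\p))\neq0$; and
\item $\Ext^i_B(N,L)=0$ for all $i>g$.
\end{enumerate}
Then $Z_i(N)=\emptyset$ for all $i>g+c$, and $N$ is compact.
\end{thm}

Before the proof, we collect some standard facts.

\begin{lem}\label{lem:fibers}
Let $N$ be a bounded below semifree DG $B$-module with finitely many basis elements in each degree.
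\begin{enumerate}[\rm(a)]
\item $Z_i(N)$ is the zero set of a finitely generated ideal of $\Lambda$.
\item Suppose that $Z_i(N)=\emptyset$ for all $i>g$. Then $\Hom_{\D(B)}(N,Y)=0$ whenever $\HH_i(Y)=0$ for all $i\leq g$. Moreover, $N$ is a direct summand in $\D(B)$ of the DG submodule $N'$ generated by the basis elements of degree at most $g$. In particular, $N$ is compact.
\item Suppose that $N$ is compact and that $L$ is a DG $B$-module with $\Ext_B^i(N,L)=0$ for all $i>g$. If $\HH_a(N(\p))\neq0$ and $\HH_b(L(\p))\neq0$, then $a-b\leq g$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P=N\otimes_B\Lambda$, a bounded below complex of finite free $\Lambda$-modules.

(a) If $P_i$ has rank $r$, then $Z_i(N)$ is defined by the $r\times r$ minors of $\partial^P_i\oplus\partial^P_{i+1}$.

(b) Each $P_\p$ is the direct sum of a contractible complex and a minimal one, and the latter vanishes above degree $g$. Hence $P$ is exact above degree $g$, and the finitely presented module $\operatorname{Coker}\partial^P_{g+1}$ is projective. Thus $\Hom_{\D(B)}(N,\shift^iW)=0$ for every $\Lambda$-module $W$ and every $i>g$. By induction, $\Hom_{\D(B)}(N,\tau_{\leq j}Y)=0$ for all $j$. Also, the transition maps of the tower $\Hom_{\D(B)}(N,\shift^{-1}\tau_{\leq j}Y)$ are surjective. Since $Y$ is the homotopy limit of its truncations $\tau_{\leq j}Y$, the Milnor sequence gives $\Hom_{\D(B)}(N,Y)=0$. For the second assertion take $Y=N/N'$.

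(c) The homology of $\RHom_B(N,L)$ vanishes in degrees less than $-g$. So does the homology of $\RHom_B(N,L)\lotimes_Bk(\p)$. As $N$ is compact, the latter complex is isomorphic to $\Hom_{k(\p)}(N(\p),L(\p))$, which has homology in degree $b-a$.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:uniform}.}
Suppose that $Z_{i_1}(N)\neq\emptyset$ for some $i_1>g+c$. For as long as possible, choose integers $i_1<i_2<\cdots$ such that $Z_{i_1}(N)\cap\cdots\cap Z_{i_t}(N)\neq\emptyset$. These sets are closed and $\Spec\Lambda$ is quasicompact, so by (i) the process stops. Let $Z$ be the last intersection and $a=i_t$ the last index. Then $\sup\HH(N(\p))=a$ for all $\p\in Z$.

By Lemma~\ref{lem:fibers}(a), $Z$ is the zero set of finitely many elements $f_1,\dots,f_s\in B_0$. Let $K$ be the Koszul complex over $B$ on these elements, shifted so that its basis lies in degrees $-s,\dots,0$. Put $N_1=N\lotimes_BK$, a DG module of finite type. Then $N_1(\p)$ is acyclic for $\p\notin Z$, and $\sup\HH(N_1(\p))=a$ for $\p\in Z$. So $N_1$ is compact by Lemma~\ref{lem:fibers}(b).

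Since $N_1$ is a finite iterated extension of shifts $\shift^{-j}N$ with $j\geq 0$, we have $\Ext^i_B(N_1,L)=0$ for all $i>g$. Lemma~\ref{lem:fibers}(c) and (ii), applied at a point of $Z$, give $a-c\leq g$. This is a contradiction. Compactness of $N$ follows from Lemma~\ref{lem:fibers}(b).
\qed

\section{Na\"{\i}ve liftings}\label{sec:main}

We now prove the Main Theorem and derive its consequences for na\"{\i}ve liftability.\vspace{6pt}

\noindent\emph{Proof of the Main Theorem.}
By Lemma~\ref{lem:finite} we may replace $N$ by a homotopy equivalent non-negatively graded semifree DG module with finitely many basis elements in each degree.

A compact DG module has no non-zero morphisms to DG modules concentrated in sufficiently large degrees. Since $N\otimes_BT^i$ is zero in degrees less than $2i$, we get (3)$\implies$(2). The implications (2)$\implies$(1) and (5)$\implies$(4)$\implies$(1) are clear.

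Assume (1), and let $\p\in\Spec\Lambda$. Put $k=k(\p)$, $F=B\otimes_Ak$, and $X=N\otimes_Ak\cong N\otimes_BF$. We have $F_0=k$. The map $B\to k$ induces an augmentation of $F$, so $\partial(F_1)=0$. Each $\HH_i(F)$ is finite dimensional because $B$ is of finite type over $A$. Since $N$ is compact over $A$, the homology of $X$ lies in degrees $0,\dots,c$ for some $c$ independent of $\p$. By Lemma~\ref{lem:ghost} we have $N\in\E_n(B/A)$ for some $n$, and hence $X\in\E_n(F/k)$. Now $N(\p)\simeq X\lotimes_Fk$, so Theorem~\ref{thm:field} shows that $\HH(N(\p))$ is bounded. Moreover, $\inf\HH(N(\p))=\inf\HH(X)$, because $\HH_0(F)=k$.

(a) It remains to prove (1)$\implies$(3). If $B$ is compact over $A$, use Lemma~\ref{lem:ghost}. If $\Lambda$ is local, then for $i\gg0$ the closed set $Z_i(N)$ misses the maximal ideal, so it is empty. Hence $N$ is compact by Lemma~\ref{lem:fibers}(b).

(b) For (1)$\implies$(3), apply Theorem~\ref{thm:uniform} either with $L=B$ and $c=0$, or with $L=N$ and $c$ as above.

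It remains to prove (3)$\implies$(5). Fix $i$ with $2i>g$. Suppose first that $\Ext^j_B(N,B)=0$ for $j>g$. Then $Z_j(N)=\emptyset$ for $j>g$ by Lemma~\ref{lem:fibers}(c), and $\Gamma_N^i=0$ by Lemma~\ref{lem:fibers}(b).

Suppose next that $\Ext^j_B(N,N)=0$ for $j>g$. Filter $T^i$ by the DG $B^e$-submodules $\tau_{\geq j}T^i$ with $j\geq 2i$. By compactness, $\Hom_{\D(B)}(N,N\otimes_B\tau_{\geq j}T^i)=0$ for $j\gg0$. The successive quotients are quasiisomorphic to $\shift^jW_j$, where $W_j=\HH_j(T^i)$. The algebra $B^e$ acts on $W_j$ through $\HH_0(B^e)=\Lambda$, so the two actions of $B$ on $W_j$ coincide. As $N$ is compact,
$$
\RHom_B(N,N\otimes_B\shift^jW_j)\simeq\RHom_B(N,N)\lotimes_B\shift^jW_j.
$$
The right side has homology only in degrees at least $j-g>0$. Descending induction on $j$ gives $\Hom_{\D(B)}(N,N\otimes_BT^i)=0$.
\qed\vspace{6pt}

The first corollary contains Theorem~\ref{thm:NOY}.

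\begin{cor}\label{cor:nine}
Assume that $B$ is of finite type over $A$, and let $N$ be a non-negatively graded semifree DG $B$-module that is compact over $A$.
\begin{enumerate}[\rm(a)]
\item If $\Ext^i_B(N,B)=0$ for all $i\geq 2$, or if $\Ext^i_B(N,N)=0$ for all $i\geq 2$, then each of the conditions {\rm(i)--(viii)} of Theorem~\ref{thm:NOY} holds if and only if $N$ is compact over $B$.
\item If $\Ext^i_B(N,B)=0$ for all $i\geq 1$, then all nine conditions of Theorem~\ref{thm:NOY} are equivalent.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Part (b) of the Main Theorem with $g=1$ shows that (ii), (iii), (vi), and (vii) are equivalent to compactness. We have (i)$\iff$(ii) by~\ref{omega}. The implications (vi)$\iff$(iv)$\implies$(v)$\implies$(vii) and (vi)$\implies$(viii)$\implies$(vii) are clear.

(b) Condition (ix) implies compactness. Conversely, if $N$ is compact, then $Z_i(N)=\emptyset$ for $i>0$ by Lemma~\ref{lem:fibers}(c). Now Lemmas~\ref{lem:finite} and~\ref{lem:fibers}(b) give (ix).
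\end{proof}

\begin{cor}\label{cor:rings}
Let $Q\to R$ be a surjective homomorphism of noetherian local rings, and let $B$ be a Tate resolution of $R$ over $A=Q$ with finitely many variables in each degree. Let $M$ be a finitely generated $R$-module with $\pd_QM<\infty$, and let $N$ be a non-negatively graded semifree resolution of $M$ over $B$. Then the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\pd_RM<\infty$;
\item $\omega_N$ is nilpotent;
\item $\omega_N^{\lfloor(\depth R)/2\rfloor+1}=0$.
\end{enumerate}
\end{cor}

\begin{proof}
Under the equivalence $\D(B)\simeq\D(R)$, condition (i) says that $N$ is compact. So (i)$\iff$(ii) by part (a) of the Main Theorem. If (i) holds, then $\pd_RM\leq\depth R$, and part (b) gives (iii). Finally, (iii) implies (ii).
\end{proof}

\begin{para}
If a non-zero finitely generated $R$-module has finite projective dimension over both $Q$ and $R$, then $\pd_QR<\infty$; see~\cite{DGI}. So for $M\neq0$ in Corollary~\ref{cor:rings}, nilpotence of $\omega_N$ \emph{implies} that $B$ is perfect over $A$, which in Theorem~\ref{thm:NOY} is a hypothesis. For general DG algebras there is no such implication. For example, if $A=k$ is a field and $B=k[t]$ with $|t|=2$, then $k$ is compact over both $A$ and $B$.
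\end{para}

Our proof of Theorem~\ref{thm:field} gives no bound on the size of $\Tor^F(X,k)$, and we leave the following question open. Equality holds for $X=k$ over a polynomial algebra with zero differential on $n-1$ variables of positive even degree.

\begin{question}
In Theorem~\ref{thm:field}, is $\dim_k\Tor^F(X,k)\leq 2^{n-1}\dim_k\HH(X)$?
\end{question}

\appendix

\section{The exponent and the hypotheses of the Main Theorem}\label{sec:examples}

In this appendix we show that the exponent in the Main Theorem cannot be lowered, and we then test its hypotheses one at a time.

\begin{para}\label{hyper}
Let $Q$ be a noetherian local ring, let $f$ be a non-zero divisor in its maximal ideal, and put $R=Q/(f)$. Let $A=Q$ and let $B$ be the Koszul complex on $f$, with variable $X$. Then $J$ is generated by the cycle $X\otimes1-1\otimes X$, and $J\cong\shift B$ as a DG $B^e$-module. So on $\D(B)\simeq\D(R)$ the obstruction is a natural transformation $\chi\colon\id\to\shift^2$ that commutes with $\shift$, and its powers in $\Gamma$ are the Yoneda powers of $\chi$. This is the cohomology operator of~\cite{Eis}, but we need only two consequences of naturality. The class $\chi_k$ of the residue field is central in $\Ext_R(k,k)$, and $\chi_M$ and $\chi_k$ act in the same way on $\Ext_R(k,M)$.
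\end{para}

Modules of finite projective dimension over hypersurfaces need not lift, and cohomology operators can detect this; see~\cite[\S3]{KS} and the references there. The next example attains the largest possible order of nilpotence.

\begin{ex}\label{ex:sharp}
Let $k$ be a field of characteristic $0$, let $s\geq 1$, and put $e=2s+1$. In~\ref{hyper} take $Q=k[[x_1,\dots,x_e]]$ and $f=x_1^2+\cdots+x_e^2$. We construct an $R$-module $M$ of finite length with
$$
\pd_RM=2s\qquad\text{and}\qquad\chi_M^s\neq0.
$$
Thus the exponent $\lfloor g/2\rfloor+1$ is optimal for $g=2s$ and $g=2s+1$, even if both Ext conditions hold. The case $s=1$ shows that $i\geq 2$ cannot be replaced by $i\geq 3$ in Corollary~\ref{cor:nine}(a).

The ring $R$ is the completion of a Koszul algebra. By~\cite{Pri}, we have
$$
E:=\Ext_R(k,k)=k\langle\gamma_1,\dots,\gamma_e\rangle/(\gamma_i\gamma_j+\gamma_j\gamma_i,\ \gamma_i^2-\gamma_j^2\mid i\neq j),
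$$
where the brackets denote the free associative algebra. Moreover, the $E$-module $\Ext_R(k,M)$ is the homology of $M\otimes_kE$ with respect to left multiplication by $\sum x_i\otimes\gamma_i$. Put $\zeta=\gamma_1^2$. The squarefree monomials in the $\gamma_i$ form a basis of $E$ over $k[\zeta]$, and the central elements of degree $2$ are the scalar multiples of $\zeta$. We have $\chi_k\neq0$, since otherwise $k$ would be a direct summand of the perfect complex $k\lotimes_QR$. So $\chi_k$ is a non-zero multiple of $\zeta$.

Let $L=E/(\zeta-1)$, a Clifford algebra of dimension $2^e$, and let $c_i\in L$ be the image of $\gamma_i$. Define $M=L\oplus L$ with $x_i(a,b)=(0,c_ia)$. Then $\Ext_R(k,M)$ is the direct sum of the kernel and the cokernel of left multiplication by $u=u_1+\cdots+u_e$ on the ordinary tensor product algebra $L\otimes_kE$, where $u_i=c_i\otimes\gamma_i$. The $u_i$ commute and $u_i^2=\zeta$. They generate a subalgebra
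$$
P=k[u_1,\dots,u_e]/(u_i^2-u_j^2),
$$
and comparing monomial bases shows that a $k$-basis of $L\otimes1$ is a basis of $L\otimes_kE$ as a left $P$-module.

The ring $P$ is a one-dimensional complete intersection. Its zero set is the union of the lines through the points of $\{\pm1\}^e$. Since $e$ is odd, $u$ vanishes at none of these points. Hence $u$ is a non-zero divisor and $P/uP$ is finite dimensional. So $\Ext_R(k,M)$ is a finite direct sum of copies of $P/uP$. In particular, $M$ has finite injective dimension. As $R$ is Gorenstein, $\pd_RM$ is finite, and it equals $\depth R=2s$.

It remains to show that $\zeta^s\notin uP$. Otherwise $\zeta^s=uh$ for a form $h$ of degree $2s-1$, and $h=1/u$ on $\{\pm1\}^e$. Since $\deg h<e$, the sum of the values of $u_1\cdots u_eh$ over $\{\pm1\}^e$ is zero. But this sum equals
$$
\sum_{j=0}^e\binom ej\frac{(-1)^j}{e-2j}=-\frac12\cdot\frac{e!}{\prod_{j=0}^e(j-e/2)}\neq0,
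$$
by the partial fraction expansion of $e!/(t(t+1)\cdots(t+e))$ at $t=-e/2$.
\end{ex}

\begin{ex}\label{ex:N}
\emph{Compactness of $N$ over $A$ cannot be omitted.} In~\ref{hyper} take $Q=k[[x,y]]/(x^2)$ and $f=y^2$. Then $B$ is perfect over $A$, and $\Ext^i_R(M,R)=0$ for all $R$-modules $M$ and all $i\geq 1$, because $R$ is self-injective. We find a finitely generated $M$ for which $\chi_M$ is nilpotent and non-zero.

The algebra $E=\Ext_R(k,k)=k\langle\gamma_1,\gamma_2\rangle/(\gamma_1\gamma_2+\gamma_2\gamma_1)$ is a domain with $\dim_kE^i=i+1$. The Betti numbers of $k$ over $Q$ are bounded, so $k$ is not a direct summand of $k\lotimes_QR$. Hence $\chi_k\neq0$. Let $Y$ be the cone of $\chi_k^2\colon\shift^{-4}k\to k$. By naturality, $\chi_Y^2$ factors through $Y\to\shift^{-3}k$ and is killed by the shift of that morphism, so $\chi_Y^4=0$. On $\Ext_R(k,Y)\cong E/\chi_k^2E$, the operator $\chi$ is non-zero in every non-negative degree.

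Truncating a free resolution of $Y$ gives a triangle $P\to Y\to\shift^aM\to\shift P$, with $P$ perfect and $M$ a finitely generated module. Lemma~\ref{lem:ghost} shows that $\chi_M$ is nilpotent. Since $\Ext^i_R(k,P)=0$ for $i\gg0$, the operator $\chi$ is non-zero on $\Ext_R(k,M)$. Thus $\chi_M\neq0$.
\end{ex}

\begin{para}\label{vnr}
The last two examples use $A=\prod_{i\geq 1}\mathbb Q$, whose localizations at primes are fields. Let $e_i\in A$ be the standard idempotents and $I=\bigoplus_ie_iA$.

Let $V$ be a graded $A$-module in positive even degrees such that each localization of $V$ has total dimension at most one. Assume that $V$ is not compact in $\D(A)$. Let $B'$ be the symmetric algebra of $V$, with zero differential, and let $B\to B'$ be a quasiisomorphism from a polynomial extension of $A$ on variables of positive degree. Let $N$ be a non-negatively graded semifree resolution of $A=B'/B'_{\geq 1}$ over $B$. Then $N$ is perfect over $A$.

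Multiplication $V\otimes_AB'\to B'_{\geq 1}$ is bijective, as one checks locally. So there is a triangle
\begin{equation}\label{eq:vnr}
V\lotimes_AB\to B\to N\to\shift V\lotimes_AB,
\end{equation}
and $\omega_N^2=0$ by Lemma~\ref{lem:ghost}. Since $N\lotimes_BA\simeq A\oplus\shift V$, the DG $B$-module $N$ is not compact. It follows that $\omega_N\neq0$, for otherwise $N$ would be a direct summand of $N\otimes_AB\simeq B$.
\end{para}

\begin{ex}\label{ex:B}
\emph{Finite type of $B$ cannot be omitted.} In~\ref{vnr} take $V=\shift^2(A/I)$. It is not compact because $I$ is not finitely generated. The ideal $I$ is projective, the map $A\to\Hom_A(I,A)$ is bijective, and $\Hom_A(I,A/I)=0$. Hence
$$
\RHom_A(A/I,A)\simeq0\qquad\text{and}\qquad\RHom_A(A/I,A/I)\simeq A/I.
$$
Now~\eqref{eq:vnr} gives $\RHom_B(N,N)\simeq A$. It also identifies $\RHom_B(N,B)$ with the fiber of $B'\to\RHom_A(V,B')$. On homology this map is the natural surjection $B'\to\bigoplus_{j\geq 0}\shift^{2j}(A/I)$, whose kernel is $I$. Therefore $\Ext^i_B(N,N\oplus B)=0$ for all $i\neq0$, and yet $\omega_N^2=0\neq\omega_N$.
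\end{ex}

\begin{ex}\label{ex:nonlocal}
\emph{Conditions {\rm(1)} and {\rm(3)} are not equivalent in general.} In~\ref{vnr} take $V=\bigoplus_{i\geq 1}\shift^{2i}e_iA$. It is not compact because it is unbounded. Each graded component of $B'$ is a finitely generated projective $A$-module, so $B$ is of finite type over $A$ by Lemma~\ref{lem:finite}. Here $N$ is perfect over $A$ and $\omega_N^2=0$, but $N$ is not compact over $B$.
\end{ex}

\end{document}
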